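# A Convergence Dichotomy for Bregman Proximal Point and Proximal Galerkin on the Obstacle Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convergence rate of the entropic Bregman proximal point method for the obstacle problem from every initial guess. Under strict complementarity and regularity of the free boundary, we prove a dichotomy: with constant step sizes, the $H^1$-error either decays linearly or is bounded above and below by multiples of $k^{-3/2}$. The alternative is decided by an asymptotically conserved moment of the latent variable. Both cases occur for every such problem, and a threshold in the initial guess separates them. In particular, the ordering hypothesis in the linear convergence theorem of Keith, Qin, and Reyes Rivas cannot be dropped. We then show that both rates pass to the proximal Galerkin method up to an error $\mathcal O(h)$, with mesh-independent constants and without a discrete maximum principle. Reaching the accuracy $\mathcal O(h)$ takes $\mathcal O(\log(1/h))$ iterations in the first case and $\Theta(h^{-2/3})$ in the second.

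## 1. Introduction

The obstacle problem asks for the minimizer $u^*$ of an elliptic energy among the functions lying above an obstacle $\phi$. The Bregman proximal point method [3] replaces this variational inequality by a sequence of semilinear equations. For the Dirichlet energy and the Shannon entropy, they read
$$
-\alpha_k\Delta u^k+\psi^k=\psi^{k-1},\qquad \psi^k=\log(u^k-\phi).
$$
Discretizing both $u^k$ and the latent variable $\psi^k$ gives the proximal Galerkin method of Keith and Surowiec [15]. Its main attraction is that the observed iteration counts do not grow under mesh refinement [4].

Write $t_k=\alpha_1+\dots+\alpha_k$. The $H^1$-error is $\mathcal O(t_k^{-1/2})$ at the continuous level [15] and $\mathcal O(h+t_k^{-1/2})$ after discretization [13]. The discrete analysis has been extended to non-symmetric problems [9] and to nonconforming elements [7]. For faster rates in finite dimensions, see [1].

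The closest earlier work is that of Keith, Qin, and Reyes Rivas [14]. For constant steps and $u^0\ge u^*$, they obtain the rate $\mathcal O(k^{-1})$ for the Shannon and Spence entropies. They improve it to a linear rate under strict complementarity and regularity of the free boundary. Among the questions they leave open are the following:

- Is the hypothesis $u^0\ge u^*$ needed? They report numerical evidence that it may not be.
- Do minimality orders strictly between $1$ and $2$ occur?
- Does the fully discrete method converge linearly, and what are its optimal mesh-independent sublinear rates?

We answer these questions for problems with strict complementarity and a regular free boundary. Our contributions are as follows.

First, we classify all trajectories (Theorem 1). To each initial guess we attach a number $\mu\ge0$. If $\mu=0$, convergence is linear for constant steps and superlinear for unbounded steps. If $\mu>0$, the error is of exact order $t_k^{-3/2}$, and the smallest minimality order is $3/2$.

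Second, we show that $\mu>0$ on a nonempty open set of initial guesses (Theorem 2). The common choice $\psi^0=0$ falls on either side, depending on the scale of the data.

Third, we transfer both rates to the proximal Galerkin method, with a matching lower bound in the slow case (Theorem 3).

The slow rate has a simple interpretation. A deficit of mass $\mu$ in the latent variable cannot escape from the inactive set. Since $\psi^k\ge-Ct_k$, it cannot be confined to a layer thinner than about $1/t_k$ along the free boundary. The gap $u^*-\phi$ has squared $H^1$-norm of order $t_k^{-3}$ in such a layer.

Several tools come from elsewhere. Summing the iterates is the time-integration transform used for Stefan and Hele-Shaw problems [5, 6]. The near conservation of $\mu$ is analogous to Richardson's conservation of harmonic moments [17]. Lemma 4 is a known type of estimate for convex gradient flows [2] and proximal iterations [12]. The finite element analysis draws on $H^{-1}$ techniques for degenerate parabolic equations [16, 18] and on Falk's argument [8].

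Section 2 fixes the setting and Section 3 states the results. Sections 4, 5, and 6 prove the a priori estimates, the convergence rates, and the finite element estimates, respectively. Section 7 concludes. Two auxiliary lemmas are proved in the appendices.

## 2. Algorithm and Problem Setting

### 2.1. Obstacle problems

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, and let $0<\gamma<1$. Let $A\in C^{1,\gamma}(\overline\Omega)$ be a symmetric, uniformly elliptic matrix field, and let $\phi\in C^{2,\gamma}(\overline\Omega)$ be negative on $\partial\Omega$. We denote the inner product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$ and $\|\cdot\|$, and set
$$
a(u,v)=(A\nabla u,\nabla v),\quad \|v\|_a=a(v,v)^{1/2},\quad L=-\nabla\cdot(A\nabla\,\cdot\,),\quad q=L\phi .
$$
As in [14], loads and boundary data are absorbed into the obstacle. Thus $u^*$ minimizes $E(v)=\frac12a(v,v)$ over $K=\{v\in H_0^1(\Omega)\mid v\ge\phi\}$. Let
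$$
w^*=u^*-\phi,\quad \Omega_0=\{w^*=0\},\quad \Omega_+=\Omega\setminus\Omega_0,\quad \delta(x)=\operatorname{dist}(x,\Omega_0).
$$
It is classical that $u^*\in C(\overline\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and that $\lambda^*:=Lu^*=q\mathbf 1_{\Omega_0}$. Moreover,
$$
E(v)-E(u^*)=\tfrac12\|v-u^*\|_a^2+(\lambda^*,v-u^*)\qquad\forall v\in H_0^1(\Omega).\tag{2.1}
$$

**Assumption 1.** The active set $\Omega_0$ is the closure of a nonempty open set with $C^{2,\gamma}$ boundary $\Gamma\subset\Omega$. Furthermore, $q>0$ on $\Omega_0$, and $c\,\delta^2\le w^*\le C\delta^2$ in $\Omega$ for some $c,C>0$.

When $\Gamma\ne\emptyset$, the hypotheses on the problem in the linear convergence theorem of [14] imply Assumption 1; see [14, Proposition 3]. We use standard elliptic regularity [10] without further comment.

### 2.2. Legendre functions and step sizes

**Assumption 2.** The function $r\in C[0,\infty)\cap C^2(0,\infty)$ has $r'((0,\infty))=\mathbb R$, and $s\,r''(s)$ lies between two positive constants on each bounded interval $(0,M]$. The step sizes satisfy $0<\alpha_k\le\alpha_{k+1}\le\Lambda\alpha_k$ for some $\Lambda\ge1$.

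This covers the Shannon entropy, $r'(s)=\log s$, and the Spence entropy, $r'(s)=\log(\exp(s)-1)$. It also covers constant, geometric, and capped geometric steps. We write $r^*$ for the convex conjugate and $D_r(x,y)=r(x)-r(y)-r'(y)(x-y)$. For each $M$,
$$
c\log(y/x)\le r'(y)-r'(x)\le C\log(y/x),\qquad 0<x\le y\le M.\tag{2.2}
$$
We set $t_0=0$ and
$$
t_k=\sum_{j=1}^k\alpha_j,\qquad T_k=1+t_k,\qquad t_{l,k}=t_k-t_l,\qquad \varepsilon_k=\prod_{j=1}^k(1+\alpha_j)^{-1}.
$$
Note that $T_k\le CT_{k-1}$, and that $t_k\asymp T_k$ for $k\ge1$.

Assumptions 1 and 2 hold throughout. The positive constants $c,C,\theta$ may change from line to line. They may depend on the data, the step size sequence, and the initial guess, but not on the iteration indices or the mesh size.

### 2.3. Bregman proximal point and proximal Galerkin iterations

Let $K^\circ=\{v\in K\cap L^\infty(\Omega)\mid\operatorname{ess\,inf}(v-\phi)>0\}$. Given any $\psi^0\in L^\infty(\Omega)$, the iterates $u^k\in K^\circ$ are defined by
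$$
\alpha_kLu^k+\psi^k=\psi^{k-1},\qquad \psi^k=r'(w^k),\qquad w^k=u^k-\phi,\qquad k\ge1.\tag{2.3}
$$
We put $w^0=(r')^{-1}(\psi^0)$. The case $w^0+\phi\in K^\circ$ is the iteration of [14]. Each step is uniquely solvable, because $r'$ is increasing and small and large constants are sub- and supersolutions for $w^k$. For $k\ge1$ we write
$$
e^k=u^k-u^*,\qquad G_k=E(u^k)-E(u^*)=\tfrac12\|e^k\|_a^2+(\lambda^*,w^k),
$$
and for $k\ge0$ we write $B_k=\int_\Omega D_r(w^*,w^k)\,dx$.

Given subspaces $V_h\subset H_0^1(\Omega)$ and $W_h\subset L^\infty(\Omega)$, the proximal Galerkin method seeks $(u_h^k,\psi_h^k)\in V_h\times W_h$ with
$$
\begin{aligned}
\alpha_k\,a(u_h^k,v)+(\psi_h^k-\psi_h^{k-1},v)&=0&&\forall v\in V_h,\\
\big(u_h^k-\phi-(r^*)'(\psi_h^k),\chi\big)&=0&&\forall \chi\in W_h.
\end{aligned}\tag{2.4}
$$
The choice $V_h=H_0^1(\Omega)$, $W_h=L^\infty(\Omega)$ gives back (2.3).

## 3. Main Results

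### 3.1. A priori properties of the iterates

**Definition 1.** A sequence $x_k$ is *negligible* if $|x_k|\le C\varepsilon_k^\theta$ for some $C,\theta>0$.

For constant steps, this means linear convergence to zero.

**Lemma 1 (Pointwise bounds).**

(a) If $\psi^0\le\tilde\psi^0$, then $w^k\le\tilde w^k$ for all $k$. If $w^0\ge w^*$, then $w^k\ge w^*$ for all $k$.

(b) Let $b=\min\{\operatorname{ess\,inf}w^0,\min_{\partial\Omega}(-\phi)\}$. Then $w^k\le C$ and $\psi^k\ge r'(b)-t_k\|q\|_{L^\infty}$. In particular, $|\psi^k|\le CT_k$.

(c) There is a neighborhood $N$ of $\partial\Omega$ in $\Omega$ on which $w^*\ge c$ and $w^k\ge c$ for all $k$.

The central object is the *latent deficit*
$$
f^k=r'(w^*)-\psi^k\qquad\text{in }\Omega_+ .
$$
We write $v_\pm=\max\{\pm v,0\}$. The next lemma says that any excess over the solution disappears quickly.

**Lemma 2 (One-sided decay).** For every $\psi^0$, the following sequences are negligible:
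$$
\|e^k_+\|,\qquad \|w^k\|_{C^1(\Omega_0)},\qquad \|f^k_-\|_{L^2(\Omega_+)},\qquad(\lambda^*,Le^k).
$$

Let $\zeta\in H_0^1(\Omega)$ be the capacitary potential of the active set, so that $\zeta=1$ on $\Omega_0$ and $L\zeta=0$ in $\Omega_+$. Define
$$
\mu_k=\int_{\Omega_+}f^k\zeta\,dx .
$$

**Proposition 1 (Asymptotic conservation).** The limit $\mu=\mu(\psi^0)=\lim_k\mu_k$ exists and is nonnegative, and $\mu_k-\mu$ is negligible. The sequence $\|f^k\|_{L^1(\Omega_+)}$ is bounded, and it is negligible if $\mu=0$.

### 3.2. Convergence rates

**Theorem 1 (Dichotomy).** Let $\psi^0\in L^\infty(\Omega)$.

(a) If $\mu=0$, then there are $C,\theta>0$ such that
$$
\|u^k-u^*\|_{H^1(\Omega)}+G_k+B_k\le C\prod_{j=1}^k(1+\alpha_j)^{-\theta}\qquad\forall k\ge1 .
$$

(b) If $\mu>0$, then for all $k\ge1$,
$$
\|u^k-u^*\|_{H^1(\Omega)}\asymp t_k^{-3/2},\qquad G_k\asymp t_k^{-3},\qquad B_k\asymp t_k^{-2}.
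$$

For constant steps, the $H^1$-error is thus either $\mathcal O(\varrho^k)$ with $\varrho<1$ or of exact order $k^{-3/2}$. For $\alpha_k=2^k$, it is either $\mathcal O(\varrho^{k^2})$ or of exact order $2^{-3k/2}$.

### 3.3. Dependence on the initial guess

Let $Z\in H_0^1(\Omega_+)$ solve $LZ=f^0$ in $\Omega_+$.

**Theorem 2 (Both alternatives occur).**

(a) For all $\psi^0,\tilde\psi^0\in L^\infty(\Omega)$,
$$
\mu(\psi^0)\le\mu(\tilde\psi^0)+\int_\Omega(\tilde\psi^0-\psi^0)_+\,\zeta\,dx .
$$
Hence $\mu$ is nonincreasing in $\psi^0$, and $\{\mu>0\}$ is open in the $L^1$ topology.

(b) If $Z\le0$, then $\mu=0$. This applies in particular if $w^0\ge w^*$ on $\Omega_+$.

(c) For every $\psi^0$ there is $s^*\in\mathbb R$ such that $\mu(\psi^0+s)>0$ if and only if $s<s^*$.

(d) If $q$ is constant and $\psi^0$ is a constant not exceeding $r'(\min_{\partial\Omega}(-\phi))$, then $\mu\ge\mu_0$.

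In [14, Definition 2], a number $s\ge1$ is called an admissible order of minimality if $G_k\ge\sigma B_k^s$ along the iteration for some $\sigma>0$.

**Corollary 1.** For constant steps, every $H^1$-neighborhood of $u^*$ contains an initial guess $u^0\in K^\circ$ for which $\|u^k-u^*\|_{H^1(\Omega)}\asymp k^{-3/2}$. Along such an iteration, the admissible orders of minimality are exactly the numbers $s\ge3/2$.

**Remark 1 (The initial guess $\psi^0=0$).** Take $\Omega=(-2,2)$, $A=1$, $\phi=\beta(3-x^2)/2$ with $\beta>0$, the Shannon entropy, and $\psi^0=0$. Then $w^*=\frac\beta2(|x|-1)_+^2$, and $\zeta=2-|x|$ on $\Omega_+$. Therefore
$$
\mu_0=2\int_0^1(1-s)\log(\beta s^2/2)\,ds=\log(\beta/2)-3 .
$$
By Theorem 2, the iteration is in case (a) of Theorem 1 if $\beta\le2$, and in case (b) if $\beta>2\exp(3)$. This holds for every step size sequence allowed by Assumption 2.

### 3.4. Mesh-independent convergence rates

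Let $\mathcal T_h$ be a simplicial mesh of $\Omega$ with maximal element diameter $h$. Let $P$ be the $L^2$-projection onto the piecewise constants $\mathbb P_0(\mathcal T_h)$.

**Assumption 3.** The domain $\Omega$ is a convex polytope. The spaces $V_h,W_h$ are finite-dimensional, and $\mathbb P_0(\mathcal T_h)\subset W_h$. There is a linear map $\Pi\colon H_0^1(\Omega)\to V_h$ such that
$$
(v-\Pi v,\chi)=0\quad\forall\chi\in W_h,\qquad \|v-\Pi v\|_a\le Ch^{s}\|v\|_{H^{1+s}(\Omega)}\quad(s=0,1).
$$

A standard example on shape-regular meshes is the space of continuous piecewise linears enriched by element bubbles, paired with $W_h=\mathbb P_0(\mathcal T_h)$. Here $\Pi$ is a Scott–Zhang interpolant whose element means are corrected by bubbles. No angle condition is required. The existence of $\Pi$ makes (2.4) uniquely solvable [13, Theorem 3.1].

**Theorem 3 (Proximal Galerkin).** Suppose that Assumption 3 holds. Let $\psi^0\in L^\infty(\Omega)$, $\psi_h^0=P\psi^0$, and $\mu=\mu(\psi^0)$. The following estimates hold for all $k\ge1$, with constants independent of $h$ and $k$.

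(a) If $\mu=0$, then
$$
\|u^*-u_h^k\|_{H^1(\Omega)}\le C\Big(h+\prod_{j=1}^k(1+\alpha_j)^{-\theta}\Big).
$$

(b) If $\mu>0$, then
$$
c\,t_k^{-3/2}-Ch\le\sup_{j\ge k}\|u^*-u_h^j\|_{H^1(\Omega)}\le C\big(h+t_k^{-3/2}\big).
$$

Fix a constant step size and a sufficiently large $C_0$. As $h\to0$, the number of iterations after which the error stays below $C_0h$ is $\mathcal O(\log(1/h))$ in case (a) and $\Theta(h^{-2/3})$ in case (b). Case (a) can always be arranged. Indeed, $u^*\le\max\phi_+$, so every constant $\psi^0\ge r'(\max\phi_+-\min\phi)$ has $\mu=0$.

## 4. Proofs of the a priori estimates

### 4.1. Auxiliary estimates

For each $n\ge1$ and all large $j$,
$$
(T_j/T_{j-1})^n\le1+C_n\alpha_j/T_{j-1}\le1+\alpha_j .
$$
Hence $\varepsilon_k=\mathcal O(T_k^{-n})$ for every $n$. We also have $\varepsilon_{k-1}\le T_k\varepsilon_k$ and $\sum_j\alpha_jT_j^{-2}\le1$. Consequently, if $x_k$ is negligible, then so are
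$$
|x_k|^s\ \ (s>0),\qquad T_k^nx_k,\qquad x_{k-1},\qquad\sum_{j>k}\alpha_j|x_j| .
$$

Let $U^k=\sum_{j=1}^k\alpha_je^j\in H_0^1(\Omega)$, with $U^0=0$. Summing (2.3) gives
$$
LU^k=\psi^0-\psi^k-t_k\lambda^*\quad\text{in }\Omega,\qquad LU^k=f^k-f^0\quad\text{in }\Omega_+.\tag{4.1}
$$
The three-point identity gives the descent estimate of [14, Lemma 6]:
$$
B_{k-1}-B_k=\int_\Omega D_r(w^k,w^{k-1})\,dx+\alpha_k\,a(u^k,e^k)\ge\alpha_kG_k.\tag{4.2}
$$
We also use Hardy's inequality on the Lipschitz set $\Omega_+$:
$$
\int_{\Omega_+}\frac{v^2}{\delta^2}\,dx\le C\|\nabla v\|_{L^2(\Omega_+)}^2\qquad\forall v\in H_0^1(\Omega_+).\tag{4.3}
$$

**Lemma 3.** For $k\ge1$ we have $B_k\le CT_kG_k$. If $w^k\ge w^*$, then $B_k\le CG_k$.

The second assertion is the order-one minimality of [14, Proposition 4]. Appendix A gives a short proof of both assertions in our setting.

### 4.2. Proof of Lemma 1

We compare two functions by testing with the positive part of their difference and using that $r'$ is increasing.

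(a) The first claim follows by this comparison and induction. For the second, which is [14, Proposition 1], suppose that $w^{k-1}\ge w^*$. On $\{w^k<w^*\}$ we have $\lambda^*=0$ and $\psi^k<\psi^{k-1}$, so $Le^k>0$ there. Testing with $e^k_-$ gives $e^k_-=0$.

(b) In terms of $w^k$, the equation is $\alpha_k(Lw^k+q)+r'(w^k)=\psi^{k-1}$, with $w^k=-\phi$ on $\partial\Omega$. Choose $M\ge0$ with $M-\phi\ge w^0$. Inductively, $M-\phi$ is a supersolution at every step, and the constant $(r')^{-1}(r'(b)-t_k\|q\|_{L^\infty})$ is a subsolution at step $k$.

(c) Let $z\in H^1(\Omega)\cap C(\overline\Omega)$ solve $Lz=-\|q\|_{L^\infty}$ with $z=b$ on $\partial\Omega$. Then $z\le b\le w^0$. If $w^{k-1}\ge z$, then $\psi^k<\psi^{k-1}$ on $\{w^k<z\}$, and so $L(w^k-z)>0$ there. Testing with $(z-w^k)_+$ gives $w^k\ge z$. Finally, $z\ge b/2$ and $w^*\ge c$ near $\partial\Omega$. ∎

### 4.3. Proof of Lemma 2

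*Step 1: The positive part of the error.* Let $\bar\psi^0$ be a constant with $\bar\psi^0\ge\psi^0$ and $\bar\psi^0\ge r'(\max w^*)$, and mark its iterates with a bar. Lemma 1 gives $\bar w^k\ge\max\{w^k,w^*\}$. By Lemma 3 and (4.2), there is $\sigma\in(0,1]$ with
$$
(1+\alpha_k)^\sigma\bar B_k\le(1+\sigma\alpha_k)\bar B_k\le\bar B_{k-1}.
$$
Thus $\bar B_k$ and $\bar G_k\le\bar B_{k-1}/\alpha_k$ are negligible. Since $e_+^k\le\bar e^k$, so is $\|e_+^k\|$.

*Step 2: The active set.* Fix $p>d$. Lemma 1 and (2.3) give $|Lu^k|\le CT_k$, so $\|w^k\|_{W^{2,p}(\Omega_0)}\le CT_k$ by interior estimates. On $\Omega_0$ we have $w^k=e_+^k$. By the Gagliardo–Nirenberg inequality, there is $\vartheta\in(0,1)$ with
$$
\|w^k\|_{C^1(\Omega_0)}\le C\|e^k_+\|^{\vartheta}\,\|w^k\|_{W^{2,p}(\Omega_0)}^{1-\vartheta}.\tag{4.4}
$$
The right-hand side is negligible.

*Step 3: The negative part of the deficit.* By (2.2),
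$$
f^k_-\le C\log(1+e^k_+/w^*)\le C(e_+^k/\delta^2)^{1/8}.
$$
Hölder's inequality now gives
$$
\|f_-^k\|_{L^2(\Omega_+)}^2\le C\|e_+^k\|_{L^1(\Omega)}^{1/4}\Big(\int_{\Omega_+}\delta^{-2/3}\,dx\Big)^{3/4},
$$
and the last integral is finite.

*Step 4: The multiplier term.* We have $(\lambda^*,Le^k)=\int_{\Omega_0}q\,Lw^k\,dx$ with $q\in C^{0,\gamma}$. Mollify $q$ at a small scale $s$ and integrate the smooth part by parts. This gives
$$
|(\lambda^*,Le^k)|\le Cs^\gamma T_k+Cs^{-1}\|w^k\|_{C^1(\Omega_0)} .
$$
For large $k$, choose $s=\|w^k\|_{C^1(\Omega_0)}^{1/2}$. ∎

### 4.4. Proof of Proposition 1

The potential $\zeta$ satisfies $0<\zeta\le1$ in $\Omega$ and is $C^1$ up to $\Gamma$ from the side of $\Omega_+$. If $\nu$ is the unit normal pointing into $\Omega_+$, then $A\nabla\zeta\cdot\nu\le0$ on $\Gamma$. For $v\in H_0^1(\Omega)$,
$$
a(v,\zeta)=-\int_\Gamma v\,A\nabla\zeta\cdot\nu\,dS .\tag{4.5}
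$$
In $\Omega_+$ we have $f^k-f^{k-1}=\alpha_kLe^k$, and on $\Omega_0$ we have $e^k=w^k$. Therefore
$$
\mu_k-\mu_{k-1}=\alpha_k\Big(a(e^k,\zeta)-\int_{\Omega_0}Lw^k\,dx\Big).\tag{4.6}
$$
By (4.5) and the divergence theorem,
$$
|\mu_k-\mu_{k-1}|\le C\alpha_k\|w^k\|_{C^1(\Omega_0)} .\tag{4.7}
$$
Lemma 2 shows that $\mu_k$ converges and that $\mu_k-\mu$ is negligible. It also shows that $\int_{\Omega_+}f_+^k\zeta\,dx-\mu$ is negligible. In particular, $\mu\ge0$.

It remains to remove the weight. Harnack's inequality, applied along chains of balls in the Lipschitz domain $\Omega$, gives $\zeta\ge c\operatorname{dist}(\cdot,\partial\Omega)^\beta$ for some $\beta>0$. By Lemma 1, $|f^k|\le C$ on $N$. Splitting the integral at distance $s$ from $\partial\Omega$ yields, for all small $s>0$,
$$
\int_{\Omega_+}f^k_+\,dx\le Cs+Cs^{-\beta}\int_{\Omega_+}f_+^k\zeta\,dx .
$$
A fixed $s$ proves boundedness. If $\mu=0$, take $s$ to be a sufficiently small positive power of $\varepsilon_k$. ∎

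## 5. Proof of convergence rates

### 5.1. Auxiliary estimates

For $\chi\in L^2(\Omega)$, define $S\chi\in V_h$ by $a(S\chi,v)=(\chi,v)$ for all $v\in V_h$. Set
$$
\|\chi\|_*=\|S\chi\|_a,\qquad\Phi(\chi)=\int_\Omega r^*(\chi)+\phi\chi\,dx\quad(\chi\in L^\infty(\Omega)).
$$
By (2.4) and the convexity of $r^*$, for $k\ge1$ and $\chi\in W_h$,
$$
\alpha_ku_h^k=S(\psi_h^{k-1}-\psi_h^k),\qquad\Phi(\chi)\ge\Phi(\psi_h^k)+(u_h^k,\chi-\psi_h^k).\tag{5.1}
$$
Thus the latent variables follow a classical proximal point iteration for $\Phi$ with respect to $\|\cdot\|_*$. The next lemma is proved in Appendix B.

**Lemma 4 (Last-iterate estimate).** Let $V_h$ be closed, and let $(u_h^k,\psi_h^k)$ solve (2.4). Then $\|u_h^k\|_a$ is nonincreasing. For $0\le l<k$ and $\chi\in W_h$,
$$
t_{l,k}^2\|u_h^k\|_a^2+2t_{l,k}\big(\Phi(\psi_h^k)-\Phi(\chi)\big)+\|\psi_h^k-\chi\|_*^2\le\|\psi_h^l-\chi\|_*^2 .
$$

Apply the lemma to (2.3) with $\chi=\psi^k$. It shows that the energy of $u^k$ is at most that of the average $t_{l,k}^{-1}\sum_{j=l+1}^k\alpha_ju^j$. By (2.1),
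$$
G_k\le\frac{\|U^k-U^l\|_a^2}{2t_{l,k}^2}+\frac{(\lambda^*,U^k-U^l)}{t_{l,k}}.\tag{5.2}
$$

The key to the upper bound is a barrier for sums of errors. Let $\omega^n\in H_0^1(\Omega_+)$ solve $L\omega^n=f^n_-$. Then $\omega^n\ge0$, and $\|\omega^n\|_{L^2(\Omega_+)}$ is negligible by Lemma 2.

**Proposition 2 (Barrier estimate).** For all $0\le k\le n$,
$$
U^k-U^n\le\frac{C}{T_k}+\omega^n\qquad\text{in }\Omega_+ .
$$
If $Z\le0$, this holds with $C=0$.

*Proof.* Fix $n$ and set $y^k=U^k-U^n-\omega^n$ on $\Omega_+$ for $0\le k\le n$. By (4.1),
$$
Ly^k=f^k-f^n_+\le f^k,\qquad y^{k-1}-y^k=\alpha_k(w^*-w^k).\tag{5.3}
$$
On $\Gamma$ we have $y^k=-\sum_{j=k+1}^n\alpha_jw^j\le0$, and on $\partial\Omega$ we have $y^k=0$.

*Step 1: The barrier.* Let $\tau\in H_0^1(\Omega_+)$ solve $L\tau=1$. It is bounded and $C^1$ up to $\Gamma$, so $0\le\tau\le C\delta$. Hence $\tau^2\le Cw^*$. Fix $M>0$ with $f^0\le M$. For $\kappa>0$ with $\kappa\tau\le1$, define
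$$
\hat y^k=\frac{M\tau}{1+\kappa t_k\tau},\qquad p_k=\frac1{(1+\kappa t_k\tau)^2}.
$$
The function $\hat y^k$ is a concave function of $\tau$ with derivative $Mp_k$. Therefore
$$
L\hat y^k\ge Mp_k\qquad\text{weakly in }\Omega_+.\tag{5.4}
$$
Since $\kappa\tau\le1$, we have $(1+\kappa t_k\tau)/(1+\kappa t_{k-1}\tau)\le T_k/T_{k-1}\le C$. It follows that
$$
\hat y^{k-1}-\hat y^k=\frac{M\kappa\alpha_k\tau^2}{(1+\kappa t_{k-1}\tau)(1+\kappa t_k\tau)}\le C_1\kappa M\alpha_k\,p_kw^*,\tag{5.5}
$$
where $C_1$ does not depend on $\kappa$.

*Step 2: Comparison.* We claim that $y^k\le\hat y^k$ for $0\le k\le n$ if $\kappa$ is small. For $k=0$, this follows from $Ly^0\le M=L\hat y^0$ and the maximum principle.

Suppose that $y^{k-1}\le\hat y^{k-1}$, and let $\Sigma=\{y^k>\hat y^k\}$. On $\Sigma$ we have $y^{k-1}-y^k<\hat y^{k-1}-\hat y^k$. By (5.3) and (5.5),
$$
w^k\ge(1-C_1\kappa Mp_k)\,w^*\qquad\text{on }\Sigma .
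$$
If $C_1\kappa M\le1/2$, then (2.2) gives $f^k\le C_2\kappa Mp_k$ on $\Sigma$, with $C_2$ independent of $\kappa$. Choose $\kappa$ so that also $C_2\kappa\le1$. Testing (5.3) and (5.4) with $v=(y^k-\hat y^k)_+\in H_0^1(\Omega_+)$ gives
$$
\|v\|_a^2\le\int_\Sigma(f^k-Mp_k)\,v\,dx\le0 .
$$
This proves the claim. Since $\hat y^k\le C/T_k$, the first assertion follows.

*Step 3: The case $Z\le0$.* Here $y^0\le Z\le0$ by the maximum principle. If $y^{k-1}\le0$, then (5.3) gives $w^k>w^*$, and hence $f^k<0$, on $\{y^k>0\}$. Testing with $y^k_+$ shows that $y^k\le0$. ∎

### 5.2. Proof of Theorem 1

*Step 1: The case $\mu=0$.* Test $\alpha_kLe^k=\psi^{k-1}-\psi^k-\alpha_k\lambda^*$ with $e^k$, which is uniformly bounded. This gives
$$
\alpha_k\|e^k\|_a^2\le C\|f^k-f^{k-1}\|_{L^1(\Omega_+)}+CT_k\|w^k\|_{L^1(\Omega_0)} .
$$
The right-hand side is negligible by Proposition 1 and Lemma 2. So are $G_k$ and, by Lemma 3, $B_k$. This proves (a).

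*Step 2: Upper bounds.* For large $k$, let $l$ be the largest index with $T_l\le T_k/2$. Then $T_l\asymp t_{l,k}\asymp T_k$. Put $Y=U^k-U^l$. Proposition 2 bounds $Y$ from below, and $Y\le\sum_{j>l}\alpha_je_+^j$. Hence
$$
|Y|\le\frac C{T_k}+\rho\quad\text{in }\Omega_+,\qquad\rho=\omega^k+\sum_{j>l}\alpha_je^j_+ .
$$
By Lemma 2,
$$
\|\rho\|_{L^1(\Omega_+)}+\|Y\|_{L^1(\Omega_0)}\le C\varepsilon_l^\theta\le CT_k^{-2}.
$$
By (4.1), $|LY|\le CT_k$ in $\Omega$ and $LY=f^k-f^l$ in $\Omega_+$. Proposition 1 therefore gives
$$
\|Y\|_a^2=(LY,Y)\le\frac C{T_k}\|f^k-f^l\|_{L^1(\Omega_+)}+CT_k\cdot T_k^{-2}\le\frac C{T_k}.
$$
Now (5.2) yields $G_k\le CT_k^{-3}$. It follows that $\|e^k\|_a\le CT_k^{-3/2}$ and, by Lemma 3, that $B_k\le CT_k^{-2}$.

*Step 3: Lower bounds when $\mu>0$.* For large $k$ we have $\int_{\Omega_+}f_+^k\,dx\ge\mu_k\ge\mu/2$. Moreover, $f^k\le CT_k$. For $\eta>0$, the sets $\{f^k\le\eta\}$ and $\{\delta<\eta/T_k\}$ each contribute at most $C\eta$ to this integral. Fix $\eta$ so small that they contribute at most $\mu/4$ together. Then
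$$
\Sigma_k=\{x\in\Omega_+\mid f^k>\eta,\ \delta\ge\eta/T_k\}\qquad\text{satisfies}\qquad|\Sigma_k|\ge c/T_k .
$$
On $\Sigma_k$, (2.2) gives $e^k_-\ge cw^*\ge c\,\delta^2$. Since $e_-^k$ vanishes on $\Omega_0$, we may apply (4.3) to it. We obtain
$$
\|e^k_-\|^2\ge c\,T_k^{-5},\qquad\|e^k\|_a^2\ge c\int_{\Sigma_k}\delta^2\,dx\ge c\,T_k^{-3}.\tag{5.6}
$$
The second bound extends to all $k\ge1$, because $e^k>0$ on $\Omega_0$. Hence $G_k\ge cT_k^{-3}$, and (4.2) gives
$$
B_k\ge\sum_{j>k}\alpha_jG_j\ge c\int_{T_k}^\infty s^{-3}\,ds\ge c\,T_k^{-2}.\qquad∎
$$

### 5.3. Proof of Theorem 2

(a) Let $\hat\psi^0=\max\{\psi^0,\tilde\psi^0\}$. Lemma 1(a) gives $\mu(\hat\psi^0)\le\mu(\tilde\psi^0)$, $\hat\psi^k\ge\psi^k$, and $\hat U^k\ge U^k$. By (4.1) and (4.5),
$$
\mu_k-\hat\mu_k\le(\hat\psi^k-\psi^k,\zeta)=(\hat\psi^0-\psi^0,\zeta)-a(\hat U^k-U^k,\zeta)\le\big((\tilde\psi^0-\psi^0)_+,\zeta\big).
$$
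Let $k\to\infty$.

(b) Proposition 2 with $k=n-1$ gives $\alpha_ne^n_-\le\omega^n$ in $\Omega_+$. Hence $\|e_-^n\|$ is negligible, and (5.6) rules out $\mu>0$. If $w^0\ge w^*$ on $\Omega_+$, then $f^0\le0$, and so $Z\le0$.

(c) By (a) and (b), the function $s\mapsto\mu(\psi^0+s)$ is continuous and nonincreasing, and it vanishes for large $s$. By monotonicity, it remains to prove that $\mu>0$ for the constant initial guess $\psi^0=-s$ when $s$ is large.

The following constants are independent of $s\ge0$. One comparison sequence $\bar w^k$ serves all $s\ge0$ in the proof of Lemma 2, so $\|e_+^k\|\le C\varepsilon_k^\theta$. Lemma 1(b) gives $|\psi^k|\le C(1+s)T_k$, and hence $\|w^k\|_{W^{2,p}(\Omega_0)}\le C(1+s)T_k$. By (4.4) and (4.7),
$$
\mu\ge\mu_0-C(1+s)^{1-\vartheta}=s\int_{\Omega_+}\zeta\,dx+\int_{\Omega_+}r'(w^*)\zeta\,dx-C(1+s)^{1-\vartheta}.
$$
This is positive for large $s$.

(d) Lemma 1(b) gives $\psi^k\ge\psi^0-t_kq$. Thus $LU^k\le0$ on $\Omega_0$, by (4.1). Also $U^k\ge0$ on $\Gamma$. Summing (4.6) and using (4.5), we find
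$$
\mu_k-\mu_0=a(U^k,\zeta)-\int_{\Omega_0}LU^k\,dx\ge0 .\qquad∎
$$

### 5.4. Proof of Corollary 1

Choose $\psi^0$ with $\mu>0$, and restart the iteration from $u^n\in K^\circ$. The restarted sequence has the same $\mu$, and $u^n\to u^*$ in $H^1(\Omega)$. The claim about minimality orders follows from $G_k\asymp B_k^{3/2}$ and $B_k\to0$. ∎

## 6. Proof of mesh-independent convergence rates

In this section, Assumption 3 holds. Convexity of $\Omega$ gives $\|v\|_{H^2(\Omega)}\le C\|Lv\|$ for $v\in H_0^1(\Omega)$ with $Lv\in L^2(\Omega)$ [11, Theorem 3.2.1.2]. The Poincaré inequality on each element gives $\|v-Pv\|\le Ch\|\nabla v\|$.

### 6.1. Auxiliary estimates

The consistency error of the entropy is measured by
$$
g_k=(w^k,\psi^k-P\psi^k)=\sum_{Q\in\mathcal T_h}\frac1{2|Q|}\int_Q\!\int_Q\big(w^k(x)-w^k(y)\big)\big(\psi^k(x)-\psi^k(y)\big)\,dx\,dy\ \ge0 .
$$

**Lemma 5 (Averaged regularity).** For all $k\ge1$,
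$$
\sum_{j=1}^k\alpha_j\|Lu^j\|\le CT_k,\qquad\sum_{j=1}^k\alpha_jg_j\le Ch^2T_k^2 .
$$

*Proof. Step 1: An energy estimate.* For $j\ge1$, let
$$
I_j=a(w^j,\psi^j)=\int_\Omega r''(w^j)A\nabla w^j\cdot\nabla w^j\,dx\ge c\|\nabla\sqrt{w^j}\|^2 .
$$
Set $\psi_b=r'(\max\{-\phi,\min_{\partial\Omega}(-\phi)\})$. This function is Lipschitz, and $\psi^j-\psi_b\in H_0^1(\Omega)$. Since $Lw^j=Le^j-q\mathbf 1_{\Omega_+}$,
$$
I_j=a(w^j,\psi_b)-\int_{\Omega_+}q(\psi^j-\psi_b)\,dx+(Le^j,\psi^j-\psi_b).
$$
The first term is bounded by Theorem 1, and the second by Proposition 1. In the third, substitute $\psi^j=\psi^0-t_j\lambda^*-LU^j$. Then multiply by $\alpha_j$, sum over $j$, and use $\alpha_je^j=U^j-U^{j-1}$:
$$
\sum_{j=1}^k\alpha_jI_j+\frac12\|LU^k\|^2+\frac12\sum_{j=1}^k\alpha_j^2\|Le^j\|^2\le Ct_k+(LU^k,\psi^0-\psi_b)+\sum_{j=1}^k\alpha_jt_j|(\lambda^*,Le^j)| .
$$
The last sum is bounded by Lemma 2. Young's inequality gives
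$$
\sum_{j=1}^k\alpha_jI_j+\sum_{j=1}^k\alpha_j^2\|Le^j\|^2\le CT_k .\tag{6.1}
$$
The first assertion follows from (6.1), the Cauchy–Schwarz inequality, and $k\le t_k/\alpha_1$.

*Step 2: The consistency error.* For $x>y>0$, put $z=\sqrt{x/y}$. Then
$$
\frac{(x-y)\log(x/y)}{(\sqrt x-\sqrt y)^2}=2\log z+\frac{4\log z}{z-1}\le\log(x/y)+4 .
$$
Together with (2.2) and $|\psi^j|\le CT_j$, this yields
$$
g_j\le CT_j\|\sqrt{w^j}-P\sqrt{w^j}\|^2\le Ch^2T_jI_j .
$$
The second assertion now follows from (6.1). ∎

### 6.2. Proof of Theorem 3

*Step 1: An approximate subgradient inequality.* Let $\chi\in W_h$ and $k\ge1$. Convexity of $r^*$ and Jensen's inequality give
$$
\int_\Omega r^*(\chi)\,dx\ge\int_\Omega r^*(\psi^k)\,dx+(w^k,\chi-\psi^k)\ge\int_\Omega r^*(P\psi^k)\,dx+(w^k,\chi-P\psi^k)-g_k .
$$
Since $\chi-P\psi^k\in W_h$, the orthogonality property of $\Pi$ turns this into
$$
\Phi(\chi)\ge\Phi(P\psi^k)+(\Pi u^k,\chi-P\psi^k)-g_k .\tag{6.2}
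$$

*Step 2: The error in the latent variable.* Let $\xi^k=S(P\psi^k-\psi_h^k)$, so that $\xi^0=0$. By (2.3) and (5.1),
$$
\xi^k-\xi^{k-1}=\alpha_k(u_h^k-\Pi u^k)+\alpha_kz^k,\qquad z^k=\Pi u^k-SPLu^k .\tag{6.3}
$$
For $v\in V_h$ we have $a(z^k,v)=a(\Pi u^k-u^k,v)+(Lu^k,v-Pv)$. Thus $\|z^k\|_a\le Ch\|Lu^k\|$.

Add (6.2) with $\chi=\psi_h^k$ to the inequality in (5.1) with $\chi=P\psi^k$. This gives $a(u_h^k-\Pi u^k,\xi^k)\le g_k$. Testing (6.3) with $\xi^k$, we obtain
$$
\tfrac12\|\xi^k\|_a^2-\tfrac12\|\xi^{k-1}\|_a^2\le\alpha_kg_k+Ch\,\alpha_k\|Lu^k\|\,\|\xi^k\|_a .
$$
Sum this inequality and set $X=\max_{j\le k}\|\xi^j\|_a$. Lemma 5 gives $X^2\le Ch^2T_k^2+ChT_kX$. Together with the sum of (6.3), this proves
$$
\|P\psi^k-\psi_h^k\|_*+\Big\|\sum_{j=1}^k\alpha_j(u^j-u_h^j)\Big\|_a\le ChT_k .\tag{6.4}
$$

*Step 3: The energy of the last iterate.* Let $k$ be large. Let $l$ be the largest index with $T_l\le T_k/2$, and let $i$ be the largest index with $T_i\le T_l/2$. Since $t_{i,l}\ge T_l/2$, Lemma 5 provides an index $j$ with $i<j\le l$ and $g_j\le Ch^2T_k$. This index satisfies $t_j\ge ct_k$ and $t_{j,k}\ge T_k/2$.

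By (6.2),
$$
\Phi(\psi_h^k)-\Phi(P\psi^j)\ge-\|\Pi u^j\|_a\,\|\psi_h^k-P\psi^j\|_*-g_j .
$$
Insert this into Lemma 4, applied between the indices $j$ and $k$ with $\chi=P\psi^j$. Completing the square and using (6.4), we find
$$
E(u_h^k)\le E(\Pi u^j)+\frac{g_j}{t_{j,k}}+\frac{\|\psi_h^j-P\psi^j\|_*^2}{2t_{j,k}^2}\le E(\Pi u^j)+Ch^2 .\tag{6.5}
$$

*Step 4: From energy to error.* Since $u^*\in H^2(\Omega)$, we have $\|u^j-\Pi u^j\|_a\le C(h+\|e^j\|_a)$. The function $u^j-\Pi u^j$ has zero element means, so its $L^2$-norm is at most $Ch(h+\|e^j\|_a)$. By (2.1),
$$
E(\Pi u^j)-E(u^*)\le C(h^2+G_j).\tag{6.6}
$$
For a lower bound on $E(u_h^k)$, put $v=u_h^k-u^*$ and write
$$
(\lambda^*,v)=(\lambda^*,v-Pv)+(\lambda^*,P(u_h^k-\phi))-(\lambda^*,Pw^*).
$$
The second term is nonnegative, because $P(u_h^k-\phi)=P(r^*)'(\psi_h^k)\ge0$. On every element that meets $\Omega_0$ we have $w^*\le Ch^2$. Hence $(\lambda^*,v)\ge-Ch\|v\|_a-Ch^2$. Combining this with (2.1), (6.5), and (6.6) gives
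$$
\|u^*-u_h^k\|_a^2\le C(h^2+G_j),\qquad ct_k\le t_j\le t_k .\tag{6.7}
$$

If $\mu>0$, then $G_j\le Ct_k^{-3}$ by Theorem 1. If $\mu=0$, then $G_j\le C\varepsilon_j^\theta$. The steps are nondecreasing and $\log(1+\alpha)/\alpha$ is decreasing in $\alpha$, so $\varepsilon_j\le\varepsilon_k^{t_j/t_k}\le\varepsilon_k^c$. This proves both upper bounds for large $k$. For the remaining finitely many $k$, use $\|u_h^k\|_a\le\|u_h^1\|_a\le C$, which follows from Lemma 4 and (6.4).

*Step 5: The lower bound.* Let $\mu>0$, and let $n$ be the first index with $T_n\ge2T_k$. Then $T_n\asymp t_{k,n}\asymp T_k$. Define
$$
\tilde u=t_{k,n}^{-1}\sum_{j=k+1}^n\alpha_ju^j,\qquad\tilde u_h=t_{k,n}^{-1}\sum_{j=k+1}^n\alpha_ju_h^j .
$$
By (6.4), $\|\tilde u-\tilde u_h\|_a\le Ch$. By (5.2), Theorem 1, and Lemma 2,
$$
\tfrac12\|\tilde u-u^*\|_a^2\ge G_n-(\lambda^*,\tilde u-u^*)\ge c\,T_k^{-3}-C\varepsilon_k^\theta .
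$$
For large $k$, it follows that
$$
\max_{k<j\le n}\|u_h^j-u^*\|_a\ge\|\tilde u_h-u^*\|_a\ge c\,t_k^{-3/2}-Ch .
$$
The supremum in the theorem is nonincreasing in $k$. After decreasing $c$, the bound therefore holds for all $k\ge1$. ∎

## 7. Conclusion

Under strict complementarity and regularity of the free boundary, the entropic Bregman proximal point method has exactly two convergence regimes. The limiting moment $\mu$ of the latent deficit selects between them. The proximal Galerkin method follows the same regime until it reaches the accuracy $\mathcal O(h)$. In practice, the initial latent variable should be chosen large, since a low initial guess can change the iteration count from logarithmic to algebraic in $1/h$.

Some questions are not settled here.

- *Singular free boundaries.* Our proofs use Hardy's inequality on $\Omega_+$ and the bound $\tau^2\le Cw^*$. Both can fail at singular points.
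- *Other discretizations and operators.* Theorem 3 is of first order in $h$ and requires $W_h$ to contain the piecewise constants. Lemma 4 uses the symmetry of $a$.

## Appendix A. Proof of Lemma 3

*Step 1: Pointwise bounds.* We have $D_r(x,y)=\int_x^y(s-x)r''(s)\,ds$ and $r''(s)\le C/s$ on bounded intervals. Hence
$$
D_r(x,y)\le C\frac{(y-x)^2}{x+|y-x|}\qquad\text{if }y\ge x/2,
$$
including the case $x=0$. If $y<x/2$, then
$$
D_r(x,y)\le x\big(r'(x)-r'(y)\big)\le8\big(r'(x)-r'(y)\big)\frac{(y-x)^2}{x+|y-x|}.
$$
Take $x=w^*$ and $y=w^k$, and recall that $f^k\le CT_k$. Both assertions then follow from
$$
\int_\Omega\frac{e^2}{w^*+|e|}\,dx\le CG_k,\qquad e=e^k .\tag{A.1}
$$

*Step 2: Proof of (A.1).* On $\Omega_0$, the integrand equals $w^k$, and $\int_{\Omega_0}w^k\,dx\le C(\lambda^*,w^k)\le CG_k$.

Define $\tilde e\ge0$ on $\Omega_+$ by reflecting $e|_{\Omega_0}$ across $\Gamma$ in a thin tubular neighborhood and multiplying by a cutoff equal to one on $\Gamma$. Then $e-\tilde e\in H_0^1(\Omega_+)$, and
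$$
\|\tilde e\|_{H^1(\Omega_+)}\le C\|e\|_a,\qquad\int_{\Omega_+}\tilde e\,dx\le C\int_{\Omega_0}w^k\,dx .
$$
Where $|e|\le2\tilde e$, the integrand in (A.1) is at most $2\tilde e$. Elsewhere in $\Omega_+$ we have $|e|\le2|e-\tilde e|$, so the integrand is at most $C(e-\tilde e)^2/\delta^2$. Inequality (4.3) completes the proof. ∎

## Appendix B. Proof of Lemma 4

We drop the subscript $h$. For $j\ge2$, adding the inequalities (5.1) at the indices $j$ and $j-1$ gives
$$
0\le(u^j-u^{j-1},\psi^j-\psi^{j-1})=-\alpha_j\,a(u^j,u^j-u^{j-1}).
$$
Hence $\|u^j\|_a\le\|u^{j-1}\|_a$. By (5.1), we also have $\Phi(\psi^{j-1})-\Phi(\psi^j)\ge\alpha_j\|u^j\|_a^2$. Therefore
$$
\Phi(\psi^j)-\Phi(\psi^k)\ge t_{j,k}\|u^k\|_a^2\qquad(j\le k).
$$
For $l<j\le k$, expanding the square and using (5.1) again yields
$$
\begin{aligned}
\|\psi^{j-1}-\chi\|_*^2-\|\psi^j-\chi\|_*^2
&=2\alpha_j(u^j,\psi^j-\chi)+\alpha_j^2\|u^j\|_a^2\\
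&\ge2\alpha_j\big(\Phi(\psi^k)-\Phi(\chi)\big)+\big(2\alpha_jt_{j,k}+\alpha_j^2\big)\|u^k\|_a^2 .
\end{aligned}
$$
Since $2\alpha_jt_{j,k}+\alpha_j^2=t_{j-1,k}^2-t_{j,k}^2$, summing over $j$ proves the lemma. ∎

## References

[1] W. Azizian, F. Iutzeler, J. Malick, and P. Mertikopoulos, *The rate of convergence of Bregman proximal methods: local geometry versus regularity versus sharpness*, SIAM J. Optim. 34 (2024).

[2] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[3] G. Chen and M. Teboulle, *Convergence analysis of a proximal-like minimization algorithm using Bregman functions*, SIAM J. Optim. 3 (1993).

[4] J. S. Dokken, P. E. Farrell, B. Keith, I. P. A. Papadopoulos, and T. M. Surowiec, *The latent variable proximal point algorithm for variational problems with inequality constraints*, arXiv:2503.05672.

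[5] G. Duvaut, *Résolution d'un problème de Stefan (fusion d'un bloc de glace à zéro degré)*, C. R. Acad. Sci. Paris 276 (1973).

[6] C. M. Elliott and V. Janovský, *A variational inequality approach to Hele-Shaw flow with a moving boundary*, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

[7] A. Ern, B. Keith, D. Kim, R. Masri, and B. Riviere, *Proximal discontinuous Galerkin methods for variational inequalities*, arXiv:2604.19708.

[8] R. S. Falk, *Error estimates for the approximation of a class of variational inequalities*, Math. Comp. 28 (1974).

[9] G. Fu, B. Keith, D. Kim, R. Masri, and W. Pazner, *The proximal Galerkin method for non-symmetric variational inequalities*, arXiv:2602.14967.

[10] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[11] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[12] G. Gu and J. Yang, *Tight convergence rate in subgradient norm of the proximal point algorithm*, arXiv:2301.03175.

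[13] B. Keith, R. Masri, and M. Zeinhofer, *A priori error analysis of the proximal Galerkin method*, arXiv:2507.13516.

[14] B. Keith, H. Qin, and N. Reyes Rivas, *Analysis of Bregman proximal point for the obstacle problem*, arXiv:2609.23007.

[15] B. Keith and T. M. Surowiec, *Proximal Galerkin: a structure-preserving finite element method for pointwise bound constraints*, Found. Comput. Math. (2024).

[16] R. H. Nochetto and C. Verdi, *Approximation of degenerate parabolic problems using numerical integration*, SIAM J. Numer. Anal. 25 (1988).

[17] S. Richardson, *Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel*, J. Fluid Mech. 56 (1972).

[18] J. Rulla and N. J. Walkington, *Optimal rates of convergence for degenerate parabolic problems in two dimensions*, SIAM J. Numer. Anal. 33 (1996).
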